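\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\p}[1]{\mathbf P\left\{#1\right\}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title[Connectivity of random graphs with given degrees]{A Short Proof of the Connectivity Bound for Random Graphs With a Given Degree Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05C80, 60C05}

\begin{abstract}
Let $G(\cD)$ be a uniformly random simple graph with a prescribed sequence $\cD$ of positive degrees. Addario-Berry, Reed and Yuan bounded the probability that $G(\cD)$ is disconnected, for every $\cD$, in terms of the numbers of edges, of vertices, and of vertices of degrees one, two and three. We give a short, self-contained proof of their theorem. It rests on two switching counts and needs no exploration process or concentration inequality. One count uses a minimum spanning forest to show that the graph is unlikely to split into two parts which both have many more edges than vertices. The other gives a first moment bound for the remaining components.
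\end{abstract}

\maketitle

\section{\bf Introduction}

Call a sequence $\cD=(d(1),\dots,d(n))$ of positive integers \emph{feasible} if some simple graph on $[n]=\{1,\dots,n\}$ gives each vertex $v$ degree $d(v)$, and let $G(\cD)$ be a uniformly random such graph. We write $m$ for its number of edges and $n_i$ for its number of vertices of degree $i$. As in \cite{ARY}, degree zero is excluded, since an isolated vertex already decides the question of connectivity. All implicit constants in this paper are absolute.

Vertices of low degree can disconnect $G(\cD)$ by forming a very small component. Addario-Berry, Reed and Yuan \cite{ARY} measured this effect by the quantities
\begin{gather*}
u_{edge}=\frac{(n_1-1)_+^2}{m},\qquad
u_{\Delta}=\frac{(n_2-2)_+^3}{m^3},\qquad
u_{\Delta+1}=\frac{n_1(n_2-1)_+^2\,n_3}{m^4},\\
u_{K_4-e}=\frac{(n_2-1)_+^2(n_3-1)_+^2}{m^5},\qquad
u_{K_4}=\frac{(n_3-3)_+^4}{m^6},\qquad
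u_{K_5^+}=\frac{n}{m^6},
\end{gather*}
where $x_+=\max(x,0)$. Our purpose is to give a short proof of their main result.

\begin{thm}[{\cite[Theorem 1.1]{ARY}}]\label{main}
Let $\cD$ be feasible, and put
\[
U=u_{edge}+u_{\Delta}+u_{\Delta+1}+u_{K_4-e}+u_{K_4}+u_{K_5^+}.
\]
Then $\p{G(\cD)\text{ is disconnected}}=O(U)$.
\end{thm}

\begin{cor}[{\cite[Corollary 1.2]{ARY}}]
The probability that $G(\cD)$ is disconnected tends to zero as $m\to\infty$ when $n_1=o(\sqrt m)$ and $n_2=o(m)$. It is $O((n_3^4+n)/m^6)$ when $n_1,n_2\le1$.
\end{cor}

We sort components by their excess rather than by their size. For $S\subseteq[n]$, let $\overline S=[n]\setminus S$ and $d(S)=\sum_{v\in S}d(v)$, and define the \emph{excess} of $S$ by
\[
\ex(S)=\frac{d(S)}2-|S|=\frac12\sum_{v\in S}(d(v)-2).
\]
We say that $S$ is \emph{closed} in a graph if no edge joins $S$ to $\overline S$. A closed set $S$ spans exactly $|S|+\ex(S)$ edges. Our main new tool is the following bound, which makes no assumption on the degrees.

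\begin{thm}\label{key}
Let $\cD$ be feasible, let $j$ be a positive integer, and let $p,q\ge4j^2$. The probability that $G(\cD)$ has a closed set $S$ with $\ex(S)\ge p$ and $\ex(\overline S)\ge q$ is at most
\[
(4j)!\left(\frac{4m}{pq}\right)^j.
\]
\end{thm}

\subsection{Half-Edges and the Configuration Model}

As in the configuration model \cite{Bol}, give each vertex $v$ a set of $d(v)$ half-edges, and label all the half-edges $1,\dots,2m$. Let $\Omega$ be the set of perfect matchings of the half-edges which produce no loops or parallel edges. Every simple graph with degree sequence $\cD$ arises from the same number of matchings, so a uniform element of $\Omega$ yields $G(\cD)$.

We work in $\Omega$ throughout and call its elements graphs. An edge is thus a pair of half-edges, although we usually name it by its two end vertices.

\subsection{Switching}\label{sub:switch}

An oriented edge $xy$ has \emph{tail} $x$ and \emph{head} $y$. To \emph{switch} two oriented edges $xy$ and $uv$ is to exchange their heads, so that the same four half-edges now form the edges $xv$ and $uy$.

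We only use switchings of the following kind. Suppose that $S$ is closed in $G\in\Omega$. Take distinct edges $e_1,\dots,e_j$ inside $S$ and distinct edges $f_1,\dots,f_j$ inside $\overline S$, all oriented, and switch $e_i$ with $f_i$ for each $i$. We call $(G,e_1,f_1,\dots,e_j,f_j)$ a \emph{move from $G$}, and the new matching $G'$ its \emph{result}. The edges of $G'$ between $S$ and $\overline S$ are exactly the $2j$ new edges, which we call the \emph{cut} of the move. In particular, $G'\in\Omega$ provided that no two new edges are parallel.

Suppose we have a family of moves with results in $\Omega$, which contains at least $\alpha$ moves from each graph of a set $\cA\subseteq\Omega$, and at most $\beta$ moves with any one result. Double counting then gives
\begin{equation}\label{eq:count}
\p{\cA}=|\cA|/|\Omega|\le\beta/\alpha.
\end{equation}

\subsection{Previous Results}

Wormald \cite{Wor} proved in 1981 that $G(\cD)$ is connected with high probability when the degrees are bounded and at least three. {\L}uczak \cite{Luc} allowed degrees up to $n^{0.01}$, and Cooper, Frieze and Reed \cite{CFR} treated regular graphs of degree up to a small multiple of $n$. Federico and van der Hofstad \cite{FH} identified the conditions $n_1=o(\sqrt m)$ and $n_2=o(m)$ for sequences with bounded second moment. Gao and Ohapkin \cite{GO} showed that these conditions suffice under much weaker restrictions on the large degrees. For arbitrary sequences of minimum degree at least three, the diameter bound of Addario-Berry and Crudele \cite{AC} shows that $G(\cD)$ is disconnected with probability $O(1/n)$. The only earlier proof of Theorem \ref{main} that we know of is the one in \cite{ARY}.

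Several of our ingredients come from earlier work. Switchings go back to Senior \cite{Sen}, and their use for subgraph probabilities to McKay \cite{McK}. A union bound over closed sets is the classical approach for bounded degrees, and our Lemma \ref{lem:closed} is in the spirit of the comparisons with the configuration model in \cite{GO}. Joos, Perarnau, Rautenbach and Reed \cite{JPRR} switch across a fixed vertex set, and also switch on non-bridge edges in components of large excess. Two devices in Lemma \ref{lem:closed} are taken from the proof of \cite[Lemma 4.1]{ARY}: using only edges with an end of degree at most $10\sqrt m$, and using the gap between $n$ and $m$ to avoid one vertex of arbitrary degree. The list of small graphs in Lemma \ref{lem:six} is also from \cite{ARY}. Finally, the proof of Theorem \ref{key} uses Kruskal's algorithm \cite{Kru}, and adapts the usual argument for the uniqueness of a minimum spanning tree. No result from these papers is assumed below.

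\section{A Proof Outline}

Fix $\eps=10^{-10}$, and call a nonempty set $S\subseteq[n]$ \emph{light} if $\ex(S)\le\eps\sqrt m$. This property depends only on $S$ and $\cD$. A component is light if its vertex set is.

Theorem \ref{main} has content only when $U$ is small, and then the total excess $m-n$ is at least $m/4$. So a disconnected graph either has a light component, or splits into closed sets of excess at least $\eps\sqrt m$ and at least $m/8$. Theorem \ref{key} with $j=12$ bounds the probability of the second alternative by $O(m^{-6})$. We prove that theorem in Section \ref{sec:large}. The point is to choose the moves so that half of the edges in the cut determine the other half.

In Section \ref{sec:one} we bound the probability that a given light set is closed. In Section \ref{sec:sum} we sum this bound over the possible light components. The sum converges geometrically, and at most six vertices of each component already supply the factor $U$.

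These steps replace the exploration process of \cite{ARY}, its martingale and stage-by-stage analyses, and the separate arguments which join up the vertices of high degree.

\section{A Split Into Two Sets of Large Excess Is Unlikely}\label{sec:large}

Define the \emph{rank} of an edge to be the larger of the labels of its two half-edges. The edges of any $G\in\Omega$ have distinct ranks. Scan them in increasing order of rank, and keep each one unless it forms a cycle with edges already kept. The kept edges form a forest $F(G)$, and we call the other edges \emph{spare}. Two facts are immediate:
\begin{enumerate}
\item[(a)] the ends of a spare edge $e$ are joined by a path in $F(G)$ whose edges all have smaller rank than $e$;
\item[(b)] a closed set $S$ spans at least $\ex(S)$ spare edges.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{key}]
Let $\cA$ be the set of graphs which have a closed set as in the statement, and fix one such set $S$ for each $G\in\cA$.

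Choose spare edges $e_1,\dots,e_j$ inside $S$ in turn, and orient them, so that the tail of each lies on none of the earlier ones. At each step the earlier edges cover fewer than $2j$ vertices, and these span fewer than $2j^2\le p/2$ edges. By (b), there are therefore at least $p/2$ choices. Choose spare edges $f_1,\dots,f_j$ inside $\overline S$ in the same way. The two new edges made from $e_i$ and $f_i$ are vertex-disjoint. Each contains the tail of $e_i$ or of $f_i$, which lies on no earlier new edge. Hence the result is in $\Omega$, and we have at least $(pq/4)^j$ moves from each $G\in\cA$.

Consider one such move, with result $G'$ and cut $X$. Name the two edges made from $e_i$ and $f_i$ as $g_i$ and $h_i$, where $h_i$ has the larger rank. The rank of $h_i$ is then the larger of the ranks of $e_i$ and $f_i$. Only spare edges were switched, so $G'$ contains the paths given by (a) for $e_i$ and for $f_i$. Together with $g_i$ and $h_i$, these paths form a cycle $C_i$ of $G'$ such that
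\begin{equation}\label{eq:cycle}
E(C_i)\cap X=\{g_i,h_i\},\quad\text{and $h_i$ has the largest rank on $C_i$.}
\end{equation}

We claim that $G'$ and $g_1,\dots,g_j$ determine $X$. Suppose that two of our moves, possibly from different graphs, have the same $G'$ and $g_1,\dots,g_j$ but different cuts $X$ and $X^*$. By symmetry we may assume that the edge of least rank in $X\mathbin{\triangle}X^*$ belongs to $X$. It is then one of the edges $h_i$ of the first move. A cycle crosses every edge cut an even number of times, and $g_i\in X^*$, so $C_i$ contains an edge $h\in X^*$ other than $g_i$. Since $h_i\notin X^*$, we have $h\ne h_i$. By \eqref{eq:cycle}, the edge $h$ lies in $X^*\setminus X$ and has smaller rank than $h_i$. This contradiction proves the claim.

For a given result $G'$ there are thus at most $m^j$ possible cuts. Given $G'$ and the cut, we can specify the move by listing the $4j$ half-edges of the cut in the order in which they occur in $e_1,f_1,\dots,e_j,f_j$. So at most $(4j)!\,m^j$ moves have result $G'$, and \eqref{eq:count} gives the theorem.
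\end{proof}

\section{Analyzing a Single Light Set}\label{sec:one}

In proving Theorem \ref{main} we may suppose that $U$ is less than a small absolute constant of our choice. The definition of $U$ gives
\begin{equation}\label{eq:U}
U\ge m^{-6},\qquad n_1\le1+(Um)^{1/2},\qquad n_2\le2+U^{1/3}m,\qquad n_3\le3+U^{1/4}m^{3/2}.
\end{equation}
We may therefore assume, in this section and the next, that
\begin{equation}\label{eq:assume}
U\le1,\qquad m\text{ is sufficiently large},\qquad n_1\le\eps\sqrt m,\qquad n_2\le\eps m.
\end{equation}

\begin{lem}\label{lem:light}
We have $n\le3m/4$. If $S$ is light, then $|S|\le d(S)\le3\eps m$, and every vertex of $S$ has degree at most $4\eps\sqrt m$.
\end{lem}

\begin{proof}
Since $d\le3(d-2)$ for $d\ge3$, every set $S$ satisfies $d(S)\le6\ex(S)+4n_1+2n_2$. For $S=[n]$ this gives $2m\le6(m-n)+6\eps m$, so $n\le3m/4$. For light $S$ it gives $d(S)\le10\eps\sqrt m+2\eps m\le3\eps m$. Only vertices of degree one contribute negatively to the excess, so each $v$ in a light set $S$ has $d(v)\le2+2\ex(S)+n_1\le4\eps\sqrt m$.
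\end{proof}

Define the \emph{class} of a vertex $v$ to be $c(v)=\min(d(v),4)$, and let $w(S)=\frac12\sum_{v\in S}c(v)$. We shall switch $\lceil w(S)\rceil$ edges of $S$ with edges outside $S$. Capping the degrees at four lets us do this while offering each vertex of $S$ at most two new neighbours whose degrees may be large.

\begin{lem}\label{lem:closed}
If $S$ is light, then
\[
\p{S\text{ is closed in }G(\cD)}\le\left(\frac{10|S|}{m}\right)^{w(S)}.
\]
\end{lem}

\begin{proof}
Let $j=\lceil w(S)\rceil$, and let $G\in\Omega$ be a graph in which $S$ is closed. Orient $G[S]$ so that the out-degree $d^+(v)$ and in-degree $d^-(v)$ of each vertex differ by at most one. (Join the vertices of odd degree to an auxiliary vertex, and follow an Euler tour of each component.) Then
\[
\min(d^+(v),2)+\min(d^-(v),2)=c(v)\qquad\text{for all }v\in S.
\]
After reversing the orientation if necessary, we have $\sum_{v\in S}\min(d^+(v),2)\ge j$. So for each such $G$ we can fix a list of $j$ distinct oriented edges $e_i=x_iy_i$ inside $S$, with no vertex being the tail of more than two of them.

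Call a vertex \emph{big} if its degree exceeds $10\sqrt m$. There are at most $\sqrt m/5$ big vertices, so at most $m/50$ edges have two big ends. Discard these edges from consideration, and orient every other edge inside $\overline S$ so that its tail is not big. From these oriented edges we choose $f_i=u_iv_i$ for $i=1,\dots,j$ in turn, creating the new edges $x_iv_i$ and $u_iy_i$. To obtain a move with result in $\Omega$, it is enough to exclude the following edges of $G$ at step $i$.
\begin{itemize}
\item The discarded edges, the edges inside $S$, and $f_1,\dots,f_{i-1}$. Since $j\le d(S)/2$, there are at most $m/50+3\eps m$ of these.
\item The edges whose tail is already joined to $y_i$ by a new edge. Tails are not big, so there are at most $d(y_i)\cdot10\sqrt m\le40\eps m$ of these.
\item The edges whose head is already joined to $x_i$ by a new edge. Such a head is either a vertex $u_\ell$ with $\ell<i$ and $y_\ell=x_i$, or a vertex $v_\ell$ with $\ell<i$ and $x_\ell=x_i$. There are at most $d(x_i)$ vertices of the first kind, and none is big. There is at most one of the second kind, and its degree is less than $n$. So there are at most $40\eps m+3m/4$ of these edges.
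\end{itemize}
At least $m/5$ choices remain at each step, so we have at least $(m/5)^j$ moves from $G$.

As $S$ is fixed, the result $G'$ of a move determines its cut. Suppose we are also told how the cut splits into the $j$ pairs of edges made by the individual switchings. In each pair, rejoin the two half-edges in $S$ and the two half-edges in $\overline S$. This recovers $G$, hence the list $e_1,\dots,e_j$, and hence their partners $f_1,\dots,f_j$. So the number of moves with result $G'$ is at most $1\cdot3\cdots(2j-1)\le j^j$. By \eqref{eq:count}, the probability that $S$ is closed is at most $(5j/m)^j$. The lemma follows, since $w(S)\le j\le2|S|$ and $10|S|\le m$.
\end{proof}

\section{Summing Over the Light Components}\label{sec:sum}

The \emph{type} of a vertex set is the vector $(s_1,s_2,s_3,s_4)$, where $s_i$ counts its vertices of class $i$. Lemma \ref{lem:closed} suggests giving the four classes the weights
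\[
a_1=\frac{n_1}{m^{1/2}},\qquad a_2=\frac{n_2}{m},\qquad a_3=\frac{n_3}{m^{3/2}},\qquad a_4=\frac{n}{m^2}.
\]
For $R\subseteq[n]$ put $a(R)=\prod_{v\in R}a_{c(v)}$. The following deterministic lemma accounts for the six terms of $U$.

\begin{lem}\label{lem:six}
Every component $K$ of a graph in $\Omega$ contains a set $R$ of at most six vertices with $a(R)=O(U)$.
\end{lem}

\begin{proof}
Suppose first that $K$ contains a set $R$ whose list of degrees is one of
\begin{equation}\label{eq:lists}
(1,1),\qquad(2,2,2),\qquad(1,2,2,3),\qquad(2,2,3,3),\qquad(3,3,3,3).
\end{equation}
Then $a(R)$ is at most $4u_{edge}$, $27u_\Delta$, $4u_{\Delta+1}$, $16u_{K_4-e}$ or $256u_{K_4}$, respectively. This covers every connected graph on two, three or four vertices: such a graph is a tree, a cycle, a triangle with a pendant edge, $K_4-e$ or $K_4$.

We may thus assume that $K$ contains none of the lists \eqref{eq:lists}. In particular it has at least five vertices, of which at most one has degree one and at most two have degree two. By \eqref{eq:U} and Lemma \ref{lem:light},
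\[
a_2\le U^{1/3}+2/m,\qquad a_3\le4U^{1/4},\qquad a_4\le1/m.
\]
If $U\ge m^{-4}$, then all three weights are $O(U^{1/4})$, and any four vertices of $K$ of degree at least two will do.

Suppose then that $U<m^{-4}$. The terms $u_{edge}$ and $u_\Delta$ force $n_1\le1$ and $n_2\le2$. Therefore
\[
a_1\le m^{-1/2}\le U^{1/12}\qquad\text{and}\qquad a_2,a_4\le2/m\le2U^{1/6}.
\]
Let $R$ consist of any six vertices of $K$, or of all of $K$ if it has only five. If $R$ has type $(r_1,r_2,r_3,r_4)$, then
\begin{equation}\label{eq:exponent}
a(R)=O\bigl(U^{(2|R|+r_3-r_1)/12}\bigr).
\end{equation}
Note that if $|R|=5$, then all degrees in $K$ are at most four, so $r_1+r_3$ is even.

If $r_3\ge1$, the exponent in \eqref{eq:exponent} is at least one unless $|R|=5$ and $r_1=r_3=1$. In that exceptional case every vertex of degree four in $K$ is adjacent to the vertex of degree one. So $r_4\le1$ and $K$ contains the list $(1,2,2,3)$, contrary to our assumption.

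If $r_3=0$, then $R$ contains five vertices of even class: this follows from $r_1\le1$ when $|R|=6$, and from parity when $|R|=5$. At least one of the five has class four. The product of their weights is thus at most $(2/m)^4a_4=16u_{K_5^+}$, and we use these five vertices in place of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As explained in Section \ref{sec:one}, we may assume \eqref{eq:assume}. Fix a type $(s_1,\dots,s_4)$ which occurs for a light component of some graph in $\Omega$, and let $s=s_1+\dots+s_4$. By Lemma \ref{lem:light}, $s\le3\eps m$. Using Lemma \ref{lem:closed} and the inequality $s^{s_i}/s_i!\le e^s$, we see that $G(\cD)$ has a light component of this type with probability at most
\[
\frac{n_1^{s_1}n_2^{s_2}n_3^{s_3}n^{s_4}}{s_1!\,s_2!\,s_3!\,s_4!}
\prod_{i=1}^4\left(\frac{10s}{m}\right)^{is_i/2}
\le\prod_{i=1}^4\left(\frac{e^4(10s)^{i/2}a_i}{s}\right)^{s_i}
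\le\prod_{i=1}^4b_i^{s_i},
\]
where $b_i=10^4s^{i/2-1}a_i$. For $i=1,2,3,4$, the number $s^{i/2-1}a_i$ is at most $\eps$, $\eps$, $\sqrt{s/m}$ and $s/m$, respectively. Hence
\[
b_i\le10^4\sqrt{3\eps}<\tfrac12,\qquad\text{and also}\qquad b_i\le10^4s\,a_i.
\]
The product $\prod_ib_i^{s_i}$ has one factor for each vertex of a component of this type. Apply the second bound to the at most six vertices given by Lemma \ref{lem:six}, and the first bound to all the others. This shows that the product is $O(s^62^{-s}U)$. There are at most $(s+1)^3$ types for each $s$, so
\[
\p{G(\cD)\text{ has a light component}}=O\Bigl(U\sum_{s\ge2}(s+1)^3s^62^{-s}\Bigr)=O(U).
\]

It remains to consider a disconnected graph with no light component. Let $S$ be the vertex set of a component of least excess. Then $\ex(\overline S)\ge\ex(S)>\eps\sqrt m$. These two excesses sum to $m-n\ge m/4$, so $\ex(\overline S)\ge m/8$. By Theorem \ref{key} with $j=12$, $p=\eps\sqrt m$ and $q=m/8$, such a set exists with probability at most
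\[
48!\left(\frac{32}{\eps\sqrt m}\right)^{12}=O(m^{-6})=O(U).\qedhere
\]
\end{proof}

\section{A Remark on Scope}

The proof in \cite{ARY} passes through an auxiliary result \cite[Theorem 1.3]{ARY}, on the uniqueness of a component with more than $4(\log m)^4$ edges when $n_1\le m^{1-\gamma}$ and $n_2\le10^{-6}m$. We have neither used nor reproved that result. Its role is played here by Theorem \ref{key}, which concerns excess rather than size and allows any number of vertices of degrees one and two. For conditions under which Theorem \ref{main} is sharp, see \cite[Section 7]{ARY}.

\end{document}
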